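\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\claim}[1]{\par\medskip\noindent\underline{Claim #1:}\ }
\newenvironment{claimproof}{\par\smallskip\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par}

\begin{document}

\title[Bounds for Semiprimitive Groups]{Bounds for Finite Semiprimitive
Permutation Groups: A Direct Reduction to the Primitive Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Morgan, Praeger and Rosa for the order,
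base size, minimal degree, fixed point ratio and chief length of a finite
semiprimitive permutation group. Their classification of semiprimitive covers of
alternating and symmetric groups is replaced by one inequality: if a
semiprimitive group induces at least the alternating group on a system of
$r\geq7$ blocks of size $s\geq2$, then $s\geq r-1$. This is proved from the
simplicity of the alternating groups, and with it each of the five bounds follows
from its primitive case in a few lines.
\end{abstract}

\maketitle
\begin{center}{\sc\tiny MSC 2010 Classification: 20B15, 20B05}\end{center}

\section{Introduction}

Semiprimitive groups arose in the work of Bereczky and Mar\'oti \cite{BM} on
collapsing monoids, and their structure theory was developed by Giudici and
Morgan \cite{GM}. They include the primitive, quasiprimitive and innately
transitive groups, and one would like to know how much of the numerical theory of
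primitive groups survives in the larger class. Praeger and Shalev \cite{PSh}
extended the classical bounds to quasiprimitive groups, Bamberg \cite{Bam} to
innately transitive groups, and Morgan, Praeger and Rosa \cite{MPR} to all
semiprimitive groups. Here we reprove the main theorem of \cite{MPR} by passing
from primitive to semiprimitive groups in a single elementary step.

The following conventions are in force.
\begin{enumerate}
\item Groups and sets are finite, and groups act on the right. The symmetric and
alternating groups on $\Omega$ are $S_\Omega$ and $A_\Omega$. We write $\log$ for
the natural logarithm.
\item If $G\leq S_\Omega$ and $\delta\subseteq\Omega$, then $G_\delta$ is the
setwise stabiliser of $\delta$ and $G_{(\delta)}$ is its pointwise stabiliser.
The group $G$ is \emph{semiregular} if all its point stabilisers are trivial.
\item A \emph{block system} for a transitive group $G\leq S_\Omega$ is a
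$G$-invariant partition $\Delta$ of $\Omega$ with at least two parts, which may be
singletons. The group induced on $\Delta$ is $G^\Delta$, and the \emph{kernel} of
$\Delta$ is the kernel of $G\to G^\Delta$.
\end{enumerate}

\subsection{Semiprimitive Groups}

Our terminology agrees with \cite{MPR}.

\begin{definition}
Let $G\leq S_\Omega$ be transitive. We call $G$ \emph{semiprimitive} if its
intransitive normal subgroups are all semiregular. An \emph{antiplinth} of $G$ is
a maximal member of the set of intransitive normal subgroups of $G$.
\end{definition}

Antiplinths exist whenever $|\Omega|\geq2$, since the trivial subgroup is then
intransitive. Each of them gives a primitive quotient.

\begin{lemma}\label{quotient}
If $M$ is an antiplinth of a transitive group $G$, then $M$ is the kernel of a
block system $\Delta$ for which $G^\Delta$ is primitive.
\end{lemma}

\begin{proof}
The $M$-orbits form a block system. Among the block systems whose blocks are
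unions of $M$-orbits, let $\Delta$ have the fewest blocks. Then $G^\Delta$ is
primitive. The kernel of $\Delta$ is an intransitive normal subgroup containing
$M$, so it equals $M$.
\end{proof}

\subsection{Bounds}

The result to be proved is \cite[Theorem 1.5]{MPR}. The quantities in it are
recalled in Definition \ref{quantities}.

\begin{theorem}[Morgan, Praeger and Rosa]\label{bounds}
There is an absolute constant $n_1$ such that every semiprimitive group
$G\leq S_\Omega$ of degree $n$ which does not contain $A_\Omega$ has these
properties.
\begin{enumerate}
\item $|G|<4^n$.
\item If $n\geq n_1$, then $b(G)\leq4\sqrt n\log n$ and
$|G|\leq2^{4\sqrt n(\log_2n)^2}$.
\item $m(G)\geq(\sqrt n-1)/2$.
\item If $\fpr(G)>4/7$, then for every antiplinth $M$ the socle of $G/M$ is a
product of alternating groups.
\item $l(G)\leq2\log_2n$.
\end{enumerate}
\end{theorem}

As in \cite{MPR}, we take the known bounds for primitive groups as our starting
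point; they are stated in Theorem \ref{primitive}. Apart from these, our proof
quotes only the simplicity of $A_k$ for $k\geq5$. In particular the
quasiprimitive and innately transitive cases are recovered rather than assumed.
The Classification of Finite Simple Groups enters only through the primitive
cases of (4) and (5).

\subsection{Block Sizes}

The obstacle to the reduction is that the primitive quotient in Lemma
\ref{quotient} may be alternating or symmetric, and then the primitive cases of
(1)--(3) say nothing. Morgan, Praeger and Rosa deal with this by classifying the
semiprimitive groups which induce such a group on the orbits of a minimal normal
subgroup \cite[Theorem 1.7]{MPR}. Their analysis uses the Schreier Conjecture,
Schur multipliers, the least degrees of modular representations of alternating
groups, and the inspection of several small groups. The classification gives
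structural information which we do not recover. For the bounds, however, it is
enough to know that the blocks are large.

\begin{theorem}\label{blocks}
Let $G$ be a semiprimitive group, and let $\Delta$ be a block system for $G$
consisting of $r$ blocks of size $s\geq2$. If $G^\Delta\geq A_\Delta$, then
$r\leq\max\{6,s+1\}$.
\end{theorem}

The idea is that when the blocks are small, the $3$-cycles on $\Delta$ lift to
elements which fix every point of the remaining blocks. These lifts generate a
normal subgroup that is neither semiregular nor transitive.

It is already known that an alternating group acting on many small blocks can be
lifted. Guralnick and Liebeck \cite{GL}, sharpening a result of Babai, show that a
nonsplit extension with quotient $A_r$, where $r>20$, has no faithful action of
degree less than $r(r-1)$. Their cohomological argument gives another route to
Theorem \ref{blocks} for $r>20$, but we do not use it. The last step of our proof
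can be compared with \cite[Lemma 10.1]{GM}, by which a semiprimitive group
containing a $3$-cycle is primitive. The passage to a maximal block system, and
the inequalities of Lemma \ref{transfer}, are taken from \cite{PSh} and
\cite[Section 5]{MPR}, and our deductions of parts (4) and (5) are essentially
those of \cite{MPR}. What is new is Theorem \ref{blocks}, with its direct proof,
and the resulting treatment of parts (1)--(3).

\section{Preliminaries}

This section fixes notation, records the primitive case, and compares a
semiprimitive group with the groups it induces on its block systems.

\subsection{Group Theoretic Quantities}

\begin{definition}\label{quantities}
Let $G$ be a nontrivial permutation group of degree $n$.
\begin{enumerate}
\item A \emph{base} is a set of points with trivial pointwise stabiliser, and the
\emph{base size} $b(G)$ is the least cardinality of a base.
\item The \emph{minimal degree} $m(G)$ is the least number of points moved by a
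nonidentity element, and the \emph{fixed point ratio} is $\fpr(G):=1-m(G)/n$.
\item The \emph{chief length} $l(G)$ is the number of factors in a chief series.
\item The \emph{socle} is the product of the minimal normal subgroups.
\end{enumerate}
\end{definition}

We have $b(G)<n$ and $m(G)\geq2$. Also $|G|\leq n^{b(G)}$, since an element is
determined by its effect on a base.

\subsection{Primitive Groups}

The following are the primitive cases of the results gathered in
\cite[Theorem 2.4]{MPR}.

\begin{theorem}\label{primitive}
There is an absolute constant $n_0\geq2$ such that the following hold for every
primitive group $P\leq S_\Delta$ of degree $r\geq2$.
\begin{enumerate}
\item If $P\ngeqslant A_\Delta$, then $|P|<4^r$.
\item If $P\ngeqslant A_\Delta$ and $r\geq n_0$, then $b(P)\leq4\sqrt r\log r$.
\item If $P\ngeqslant A_\Delta$, then $m(P)\geq(\sqrt r-1)/2$.
\item If $\fpr(P)>4/7$, then the socle of $P$ is a product of alternating groups.
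\item $l(P)\leq2\log_2r$.
\end{enumerate}
\end{theorem}

Part (1) is due to Praeger and Saxl \cite{PSa}. For groups that are not
$2$-transitive, parts (2) and (3) are due to Babai
\cite[Theorems 0.2 and 0.3]{Ba81}. For $2$-transitive groups they follow from
\cite{Ba82} and from Bochert's bound \cite[Theorem 15.1]{Wie}, respectively. Part
(4) is due to Guralnick and Magaard \cite[Corollary 1]{GMa}, and part (5) to
Menezes \cite[Chapter 10]{Men}.

\subsection{Quotient Actions}

\begin{lemma}\label{transfer}
Let $G$ be semiprimitive, let $\Delta$ be a block system with blocks of size $s$
and kernel $K$, and put $P:=G^\Delta$. Then:
\begin{enumerate}
\item $K$ is semiregular and $|K|\leq s$, so $|G|\leq s|P|$;
\item $b(G)\leq b(P)$;
\item $m(G)\geq s\,m(P)$, or equivalently $\fpr(G)\leq\fpr(P)$;
\item $l(G)\leq\log_2s+l(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subgroup $K$ is normal and intransitive, hence semiregular. Its orbits
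therefore have size $|K|$, and each lies in a block.

(2) Choose one point from each block in a base for $P$. An element fixing the
chosen points lies in $K$ and has a fixed point, so it is trivial.

(3) A nonidentity element of $K$ moves every point. An element outside $K$ moves
at least $m(P)$ blocks, and moves every point of each of them.

(4) A chief series through $K$ has at most $\log_2|K|$ factors below $K$, and
$l(P)$ factors above it.
\end{proof}

\section{Covers}

We now show that a semiprimitive group cannot induce an alternating or symmetric
group on many small blocks.

\begin{proof}[Proof of Theorem \ref{blocks}]
Suppose for a contradiction that $r\geq7$ and $s\leq r-2$. Let $K$ be the kernel
of $\Delta$, so that $K$ is semiregular and $|K|\leq s$ by Lemma
\ref{transfer}(1). Let $H\trianglelefteq G$ be the preimage of $A_\Delta$. For
$\delta\in\Delta$, put
\[
L(\delta):=H_{(\delta)}\trianglelefteq H_\delta .
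\]
The action on $\Delta$ maps $H_\delta$ onto the simple group
$A_{\Delta\setminus\{\delta\}}$, with kernel $K$.

\claim{1} The action on $\Delta$ maps $L(\delta)$ isomorphically onto
$A_{\Delta\setminus\{\delta\}}$. In particular, $|H_\delta:L(\delta)|=|K|$.

\begin{claimproof}
The quotient $H_\delta/L(\delta)$ embeds in $S_\delta$, and
$s!\leq(r-2)!<(r-1)!/2\leq|H_\delta|$. Hence $L(\delta)\neq1$. Since $K$ is
semiregular, $L(\delta)\cap K=1$. So $L(\delta)$ maps isomorphically onto a
nontrivial normal subgroup of $A_{\Delta\setminus\{\delta\}}$, which must be the
whole group.
\end{claimproof}

\claim{2} Let $\delta,\varepsilon\in\Delta$. An element of $L(\varepsilon)$ which
fixes $\delta$ setwise lies in $L(\delta)$.

\begin{claimproof}
We may assume that $\delta\neq\varepsilon$. By Claim 1, the stabiliser
$L(\varepsilon)_\delta$ is isomorphic to $A_{r-2}$. It is therefore simple, of
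order $(r-2)!/2>r-2\geq|K|$. As $H_\delta/L(\delta)$ has order $|K|$, the natural
homomorphism $L(\varepsilon)_\delta\to H_\delta/L(\delta)$ is not injective, and
so it is trivial.
\end{claimproof}

\medskip
Let $T$ be the set of elements of $\bigcup_{\varepsilon\in\Delta}L(\varepsilon)$
which induce $3$-cycles on $\Delta$. This set is nonempty by Claim 1 and is
invariant under conjugation by $G$. By Claim 2, each member of $T$ fixes pointwise
all $r-3$ blocks that it does not move. Thus $N:=\langle T\rangle$ is a normal
subgroup of $G$ which is not semiregular.

\claim{3} $N$ is intransitive.

\begin{claimproof}
Fix a block $\delta$ and a point $\alpha\in\delta$, and put
$\Gamma:=\{\alpha t\mid t\in T\}$. If $t\in T$ and $\alpha t\in\delta$, then $t$
fixes $\delta$ and so $\alpha t=\alpha$. Since $s\geq2$, it follows that $\Gamma$
is a nonempty proper subset of $\Omega$, the set on which $G$ acts. To show that
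$\Gamma$ is $N$-invariant, it suffices to check that $\alpha tu\in\Gamma$ for all
$t,u\in T$.

Together $t$ and $u$ move at most six blocks. As $r\geq7$, both lie in
$L(\varepsilon)$ for some block $\varepsilon$. There is a $3$-cycle in
$A_{\Delta\setminus\{\varepsilon\}}$ taking $\delta$ to $\delta tu$: either these
two blocks coincide and we choose a $3$-cycle avoiding $\delta$, or they are
distinct and both differ from $\varepsilon$. By Claim 1, this $3$-cycle is induced
by some $v\in L(\varepsilon)$, and $v\in T$. Now $tuv^{-1}$ lies in
$L(\varepsilon)$ and fixes $\delta$, so it fixes $\alpha$ by Claim 2. Hence
$\alpha tu=\alpha v\in\Gamma$.
\end{claimproof}

\medskip
So $N$ is neither transitive nor semiregular, contrary to the semiprimitivity
of~$G$.
\end{proof}

\section{Examples}

The following examples, which are not needed later, show the limits of Theorem
\ref{blocks}.

\begin{example}
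For $r\geq5$, let $A_r$ act on the ordered pairs of distinct elements of
$\{1,\dots,r\}$. The group is simple and transitive, hence semiprimitive. Sorting
the pairs by first entry gives $r$ blocks of size $s=r-1$, on which $A_r$ acts
naturally. So the term $s+1$ cannot be lowered. Nor can the term $6$: the triple
cover of $A_6$ has a semiprimitive action of degree $18$ with $r=6$ and $s=3$
\cite[Example 4.2]{MPR}.
\end{example}

\begin{example}
For $r\geq7$, let $A_r\times S_2$ act on $\{1,\dots,r\}\times\{1,2\}$, with blocks
$\{i\}\times\{1,2\}$. The kernel is semiregular, yet $s=2$ and $r$ is unbounded.
So a semiregular kernel does not suffice for Theorem \ref{blocks}. Here the proof
produces $N=A_r$, and $\Gamma$ is one of its two orbits.
\end{example}

\section{Bounds}

It remains to deduce Theorem \ref{bounds}. Let $G\leq S_\Omega$ be semiprimitive of
degree $n$ with $G\ngeqslant A_\Omega$, so that $n\geq2$. Let $M$ be any antiplinth
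of $G$, and let $\Delta$ be a block system as in Lemma \ref{quotient}, with $r$
blocks of size $s$. Then $n=rs$, and $P:=G^\Delta\cong G/M$ is primitive of degree
$r\geq2$.

If $P\geq A_\Delta$, then $s\geq2$ because $G\ngeqslant A_\Omega$. In this case
Theorem \ref{blocks} gives
\begin{equation}\label{large}
r\leq3s,\qquad\text{and so}\qquad r\leq\sqrt{3n}\quad\text{and}\quad
s\geq\sqrt{n/3}.
\end{equation}

\subsection{Order}

\begin{proof}[Proof of Theorem \ref{bounds}(1)]
By Lemma \ref{transfer}(1), $|G|\leq s|P|$. If $P\ngeqslant A_\Delta$, then Theorem
\ref{primitive}(1) and the inequality $s\leq4^{s-1}$ give $|G|<s4^r\leq4^{rs}$. If
$P\geq A_\Delta$, then \eqref{large} and the inequality $3s<4^s$ give
\[
|G|\leq s\cdot r!\leq s\,r^{r-1}\leq(3s)^r<4^{rs}.\qedhere
\]
\end{proof}

\subsection{Base Size}

\begin{proof}[Proof of Theorem \ref{bounds}(2)]
Put $n_1:=n_0^2$ and suppose that $n\geq n_1$. By Lemma \ref{transfer}(2),
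$b(G)\leq b(P)$. If $P\geq A_\Delta$ or $r<n_0$, then
$b(P)<r\leq\sqrt{3n}\leq4\sqrt n\log n$. Otherwise Theorem \ref{primitive}(2) gives
$b(P)\leq4\sqrt r\log r\leq4\sqrt n\log n$. Finally,
\[
|G|\leq n^{b(G)}\leq n^{4\sqrt n\log_2n}=2^{4\sqrt n(\log_2n)^2}.\qedhere
\]
\end{proof}

\begin{remark}
Sharper primitive bounds can be fed into the same argument. Halasi, Liebeck and
Mar\'oti \cite{HLM}, using the Classification, prove that
$b(P)\leq\max\{\sqrt r,25\}$ if $P\ngeqslant A_\Delta$. If $P\geq A_\Delta$, then
Theorem \ref{blocks} gives $b(P)\leq r-1\leq\max\{5,\sqrt{rs}\}$. Hence
$b(G)\leq\max\{\sqrt n,25\}$ for every semiprimitive group $G$ of degree $n$ not
containing the alternating group.
\end{remark}

\subsection{Minimal Degree}

\begin{proof}[Proof of Theorem \ref{bounds}(3)]
Write $\mu:=m(P)\geq2$, so that $m(G)\geq s\mu$ by Lemma \ref{transfer}(3). If
$P\geq A_\Delta$, then \eqref{large} gives $m(G)\geq2s>\sqrt n$. If
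$P\ngeqslant A_\Delta$, then $2\mu+1\geq\sqrt r$ by Theorem \ref{primitive}(3).
Since $(\sqrt s-1)(2\mu\sqrt s-1)\geq0$, we obtain
\[
2m(G)+1\geq2s\mu+1\geq\sqrt s\,(2\mu+1)\geq\sqrt{rs}=\sqrt n.\qedhere
\]
\end{proof}

\subsection{Fixed Point Ratio}

\begin{proof}[Proof of Theorem \ref{bounds}(4)]
If $\fpr(G)>4/7$, then $\fpr(P)>4/7$ by Lemma \ref{transfer}(3). By Theorem
\ref{primitive}(4), the socle of $P\cong G/M$ is a product of alternating groups,
and the antiplinth $M$ was arbitrary.
\end{proof}

\subsection{Chief Length}

\begin{proof}[Proof of Theorem \ref{bounds}(5)]
By Lemma \ref{transfer}(4) and Theorem \ref{primitive}(5),
\[
l(G)\leq\log_2s+2\log_2r\leq2\log_2n.\qedhere
\]
\end{proof}

\end{document}
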